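# Korn's First Inequality and Geometric Rigidity for Discontinuous Plastic Distortions, motivated by Finite Gradient Plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Korn's first inequality and the geometric rigidity estimate relative to a measurable coefficient field $F$, of whose derivatives only $\operatorname{Curl}F$ is known. Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, $1<p<\infty$, $|F|\le L$ and $\det F\ge 1/L$. If $\operatorname{Curl}F\in L^n(\Omega)$, then
$$\|P\|_{L^p(\Omega)}\le c\big(\|\operatorname{sym}(PF^{-1})\|_{L^p(\Omega)}+\|\operatorname{Curl}P\|_{L^p(\Omega)}\big)\tag{0.1}$$
for every tensor field $P$ whose tangential trace vanishes on a nonempty open part of $\partial\Omega$. The constant depends on $F$ only through $L$ and $\|\operatorname{Curl}F\|_{L^n(\Omega)}$. For $n\ge3$ the exponent $n$ cannot be lowered. With no assumption on $\operatorname{Curl}F$, the elastic factor $E$ of a decomposition $\nabla y=EF$ satisfies
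$$\min_{R\in SO(n)}\|E-R\|_{L^p(\Omega)}\ \simeq\ \|\operatorname{dist}(E,SO(n))\|_{L^p(\Omega)}+\|\operatorname{Curl}F\|_{W^{-1,p}(\Omega)},\tag{0.2}$$
with constants that depend only on $\Omega$, $p$ and $L$. For $F=\mathrm{id}$ these are the inequalities of Neff, Pauly and Witsch and of Friesecke, James and Müller.

## 1 Introduction: Finite Gradient Plasticity

In finite plasticity the gradient of the deformation $y:\Omega\to\mathbb R^3$ is split as $\nabla y=EF$ into an elastic factor $E$ and a plastic distortion $F$. Gradient theories penalize the dislocation density and lead to energies of the type
$$\int_\Omega W(\nabla y\,F^{-1})+W_{\rm hard}(F)+|\operatorname{Curl}F|^q-f\cdot y,$$
see [20]. Here $W$ is bounded below by a multiple of $\operatorname{dist}^2(\cdot,SO(3))$. As in [21], let the hardening $W_{\rm hard}$ be infinite outside a compact subset of $SL(3)$. A state of finite energy then satisfies
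$$|F|\le L,\qquad \det F\ge 1/L\tag{1.1}$$
and $\operatorname{Curl}F\in L^q(\Omega)$. This gives no continuity, whatever $q$ is. For example, the slip $F=\mathrm{id}+\gamma(x_2)\,e_1\otimes e_2$ has $\operatorname{Curl}F=0$ for every bounded measurable $\gamma$. We ask whether this information suffices for the two basic coercivity estimates of elasticity.

The first is Korn's inequality. In the infinitesimal theory the coefficient is $F=\mathrm{id}$. For this case Neff, Pauly and Witsch [25] proved (0.1) with $n=3$, $p=2$ and the boundary condition on all of $\partial\Omega$. Partial boundary conditions, other exponents and all dimensions have since been treated [26, 17, 12].

At finite plastic strain one meets $\operatorname{sym}(\nabla u\,F^{-1})$ instead of $\operatorname{sym}\nabla u$. Neff [23] proved Korn's first inequality for this operator when $F$ and $\operatorname{Curl}F$ are of class $C^1$, and Pompe [28] proved it for $F\in C^0(\overline\Omega)$. Under (1.1) alone it is false [28, 29, 27]. Lankeit, Neff and Pauly [16] replaced continuity by integrability conditions on both $\operatorname{Curl}F$ and $\operatorname{Curl}F^{-1}$. They showed that the kernel is trivial, but obtained no inequality.

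The second estimate is geometric rigidity [10]. Its versions for incompatible fields [22, 5], when applied to $E$, involve $\operatorname{Curl}E$, which the energy does not control. Applying [10] to $\nabla y$ produces the error $\|F-\mathrm{id}\|_{L^p}$, which is large even if there are no dislocations. If $F=\nabla\psi$ with $\psi$ bi-Lipschitz, one can change variables, see [7, Section 2]. For non-injective $\psi$, Lorent proved qualitative rigidity [18] and, in the plane, a Hölder-type estimate [19]. He allows unbounded gradients but no incompatibility.

We answer both questions for the class (1.1).

* Geometric rigidity holds with a constant that is uniform in $F$. The only error is $\operatorname{Curl}F$ in the $W^{-1,p}$-norm (Theorem 9, Corollary 10).
* Korn's first inequality holds, also for incompatible fields, if $\operatorname{Curl}F\in L^n(\Omega)$. It also holds if $F$ is close in the mean to a gradient on every small ball, which includes the continuous case (Theorem 15).
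* For $n\ge 3$ the space $L^n$ is optimal (Theorem 17). For the quadratic dislocation energy in three dimensions the right-hand side of (0.1), with $p=2$, is still a norm (Theorem 18), but (0.1) can fail.

The constants come from compactness arguments and are not explicit. Unbounded $F$ are not treated.

The proofs freeze $F$ on each cube to a gradient $\nabla\psi$ rather than to a constant. The map $\psi$ need not be locally invertible, and its Jacobian may change sign. Limits of such maps, however, are quasiregular, so their branch set does not disconnect the cube. Away from that set a degree argument reduces the problem to constant coefficients. A sharp maximal function then turns this compactness statement into a linear estimate.

Several of these ideas have earlier sources. The link between almost closed frames and quasiregular maps is due to Heinonen and Sullivan [15], see also [14]. The theory of such maps was applied to rigidity in [18]. The passage from compactness to linear estimates through mean oscillations goes back to Reshetnyak's stability theory [30].

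Section 2 collects notation and known tools. Section 3 proves the two estimates. Section 4 treats exponents below $n$ and compares the outcome with [16].

## 2 Definitions and Preliminaries

Throughout, $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$ and $L\ge1$. Moreover, $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain and $\Gamma\subset\partial\Omega$ is nonempty and relatively open.

Cubes are open and parallel to the axes. We write $\ell(Q)$ for the side length, $\lambda Q$ for the concentric dilate, and $Q_0=(0,1)^n$. The *bottom* of a cube is the open face on which $x_n$ is minimal.

Constants $c$ may depend on $n$, $L$, the exponents and the set $K$ introduced below. In statements on $\Omega$ they may also depend on $\Omega$ and $\Gamma$. Any other dependence is mentioned.

### 2.1 Functions and Vector Fields

Let $f_U$ be the mean of $f$ over $U$, and let
$$\|f\|_{s,U}:=\Big(\frac1{|U|}\int_U|f|^s\Big)^{1/s}.$$
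By $M$ we denote the uncentered maximal operator over cubes, applied to extensions by zero, and $M_sf:=(M|f|^s)^{1/s}$. For $f\in L^1(Q)$ let $f^\#(x)$ be the supremum of $\|f-f_{Q'}\|_{1,Q'}$ over all cubes with $x\in Q'\subset Q$. We recall the theorems of Hardy–Littlewood and Fefferman–Stein, see [11, Chapter 6].

**Lemma 1 (Maximal Estimates).** *For $1\le s<p$ and $f\in L^p(Q)$,*
$$\|M_sf\|_{p,Q}\le c\|f\|_{p,Q},\qquad \|f-f_Q\|_{p,Q}\le c\|f^\#\|_{p,Q}.$$

We use the standard Lipschitz truncation in the following form.

**Lemma 2 (Lipschitz Truncation).** *Let $U$ be a cube or a ball, $1\le t<\infty$, $\lambda>0$, $w\in BV(U,\mathbb R^m)$ and $G\in L^t(U,\mathbb R^{m\times n})$. There is a $c\lambda$-Lipschitz map $\tilde w$ with*
$$\int_U|\nabla\tilde w-G|^t\le c\lambda^{t-1}|Dw-G\,dx|(U)+c\int_{\{|G|>\lambda\}}|G|^t .$$

**Proof.** Put $G':=G\,1_{\{|G|\le\lambda\}}$ and $\sigma:=Dw-G'dx$. The set $Z:=\{M|\sigma|>\lambda\}$ has measure at most $c|\sigma|(U)/\lambda$, and $M|Dw|\le2\lambda$ outside $Z$. Hence $w$ agrees a.e. in $U\setminus Z$ with a $c\lambda$-Lipschitz map $\tilde w$, cf. [1, Theorem 5.34].

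Almost everywhere in $U\setminus Z$, the field $\nabla\tilde w-G'$ is the density of the absolutely continuous part of $\sigma$. Thus $\int_U|\nabla\tilde w-G'|\le c|\sigma|(U)$. Since $|\nabla\tilde w-G'|\le c\lambda$, the claim follows. $\square$

Let $\psi:\overline D\to\mathbb R^n$ be Lipschitz, where $D$ is a ball or a cube. For $\phi\in C^1(\mathbb R^n,\mathbb R^n)$ and $f\in L^1(D)$ we have Piola's identity and the area formula,
$$\operatorname{div}\big(\operatorname{adj}\nabla\psi\ \phi(\psi)\big)=\det\nabla\psi\ (\operatorname{div}\phi)(\psi),\tag{2.1}$$
$$\int_D f\det\nabla\psi\,dx=\int_{\mathbb R^n}\ \sum_{x\in D,\ \psi(x)=y}f(x)\operatorname{sgn}\det\nabla\psi(x)\,dy .\tag{2.2}$$
For $f=1$ the inner sum equals $\deg(\psi,D,y)$ for a.e. $y\notin\psi(\partial D)$, see [9].

A Lipschitz map whose Jacobian has a positive lower bound is quasiregular and not constant. The theorems of Reshetnyak and of Chernavskii and Väisälä therefore give the following, see [31, Sections I.4 and II.7].

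**Lemma 3 (Branch Set).** *Let $\psi:Q_0\to\mathbb R^n$ be Lipschitz with $\det\nabla\psi\ge1/L$ a.e. The set of points at which $\psi$ is a local homeomorphism is open, connected and of full measure in $Q_0$.*

Finally, let $f\in L^1(\Omega)$ and let $\mu$ be a finite measure on $\Omega$. Then
$$\int_Q|f-f_Q|\le\ell(Q)\,\mu(\overline Q)\ \text{ for all }Q\Subset\Omega\qquad\Longrightarrow\qquad |Df|\le c\,\mu .\tag{2.3}$$
Indeed, at the center of $Q$ the mollification of $f$ at scale $\ell(Q)/2$ has gradient at most $c\mu(\overline Q)/|Q|$. Integrating and letting the scale tend to zero gives (2.3).

### 2.2 Tensor Fields

For a field $P$ with values in $\mathbb R^{m\times n}$ we set $\operatorname{Curl}P:=(\partial_jP_{ik}-\partial_kP_{ij})_{ijk}$. Suppose that $P$ and $\operatorname{Curl}P$ are integrable. We call $P$ *normal at* $\Gamma$ if, near each point of $\Gamma$, $\operatorname{Curl}$ commutes with the extension of $P$ by zero. This is the weak form of a vanishing tangential trace. It holds for $P=\nabla u$ if $u=0$ on $\Gamma$.

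Let $\mathcal F_L(U)$ be the set of measurable $F:U\to\mathbb R^{n\times n}$ that satisfy (1.1) a.e. For such fields $|F^{-1}|\le c$. We measure incompatibility by
$$\operatorname{inc}_s(P,U):=\inf_{v\in W^{1,s}(U)}\|P-\nabla v\|_{s,U}.$$
For $F\in\mathcal F_L(Q)$ we define a sharp function modulo gradients,
$$F^\flat(x):=\sup_{x\in Q'\subset Q}\operatorname{inc}_1(F,Q').$$
Since $F^\flat\le M(F-\nabla\psi)$ for every $\psi$, we have
$$F^\flat\le L,\qquad \|F^\flat\|_{p,Q}\le c\operatorname{inc}_p(F,Q).\tag{2.4}$$

The regularized Poincaré operator of [6] yields the next estimate.

**Lemma 4 (Poincaré Lemma).** *If $U$ is bounded and star-shaped with respect to a ball, then $\operatorname{inc}_p(P,U)\le c_U\|\operatorname{Curl}P\|_{W^{-1,p}(U)}$ for all $P\in L^p(U)$.*

By scaling and Sobolev's embedding,
$$\operatorname{inc}_p(P,Q)\le c\,\ell(Q)\|\operatorname{Curl}P\|_{q,Q}\qquad\text{if }\ \tfrac1q\le\tfrac1p+\tfrac1n .\tag{2.5}$$
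For $q=1$ the condition must be strict, and $\operatorname{Curl}P$ may then be a measure. In particular, $\operatorname{inc}_1(F,Q)\le c\,\ell(Q)\|\operatorname{Curl}F\|_{1,Q}$ for bounded $F$.

Our problem is invariant under bi-Lipschitz maps $\Phi$ with positive Jacobian. The pull-back $\Phi^*P:=(P\circ\Phi)\nabla\Phi$ takes gradients to gradients and $\mathcal F_L$ to some $\mathcal F_{L'}$. Moreover,
$$(\Phi^*P)(\Phi^*F)^{-1}=(PF^{-1})\circ\Phi,\qquad|\operatorname{Curl}\Phi^*P|\le c_\Phi|\operatorname{Curl}P|\circ\Phi ,$$
the latter whenever $\operatorname{Curl}P$ is integrable.

We fix finitely many such maps $\Phi_i$ of $\mathbb R^n$, called *charts*, with two properties.

* The sets $U_i:=\Phi_i(Q_0)$ are star-shaped with respect to balls, and their union is $\Omega$.
* $\Phi_1$ maps the bottom of $Q_0$ into $\Gamma$, and $(0,1)^{n-1}\times(-1,0)$ into $\mathbb R^n\setminus\overline\Omega$.

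In the interior we take similarities. Where $\partial\Omega$ is the graph of $\varphi$, we take $\Phi(x',x_n)=(\alpha x',\varphi(\alpha x')+\beta x_n)$ with $\alpha\ll\beta\ll1$.

A nonempty closed set $K\subset\mathbb R^{m\times n}$ is called *rigid* if for each $1<t<\infty$ there is a constant $c$ such that
$$\min_{A\in K}\|\nabla w-A\|_{t,B}\le c\|\operatorname{dist}(\nabla w,K)\|_{t,B}$$
for all balls $B$ and all Lipschitz maps $w$. Translates and dilates of $K$ are then rigid with the same constants. Korn's second inequality and the theorem of Friesecke, James and Müller [10], see [4] for all exponents, read as follows.

**Lemma 5 (Constant Coefficients).** *The space $\mathfrak{so}(n)$ of skew-symmetric matrices and the group $SO(n)$ are rigid.*

## 3 Main Results

### 3.1 Geometric Rigidity

In this subsection $K\subset\mathbb R^{m\times n}$ is a rigid set.

**Lemma 6.** *Let $F_j\in\mathcal F_L(Q_0)$ with $\operatorname{inc}_1(F_j,Q_0)\to0$. Along a subsequence there are equi-Lipschitz maps $\psi_j$ such that $\nabla\psi_j-F_j\to0$ in $L^r(Q_0)$ for all $r<\infty$. They converge uniformly to a map $\psi$ with $\det\nabla\psi\ge1/L$ a.e.*

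**Proof.** Lemma 2 with $G=F_j$, $\lambda=L$ and $t=1$ gives equi-Lipschitz maps with $\nabla\psi_j-F_j\to0$ in $L^1$. By boundedness the convergence holds in every $L^r$. After adding constants, a subsequence converges uniformly. Finally, $\det\nabla\psi_j-\det F_j\to0$ in $L^1$, and $\det\nabla\psi_j$ converges weakly to $\det\nabla\psi$. $\square$

**Lemma 7 (Compactness).** *Let $s>1$, and let each $K_j$ be a dilate of a translate of $K$. Let $F_j\in\mathcal F_L(Q_0)$, and let $(H_j)$ be bounded in $L^s(Q_0,\mathbb R^{m\times n})$. Suppose that*
$$\operatorname{inc}_1(F_j,Q_0)+\operatorname{inc}_1(H_jF_j,Q_0)+\|\operatorname{dist}(H_j,K_j)\|_{1,Q_0}\to0 .$$
*Then a subsequence of $(H_j)$ converges in $L^1(Q_0)$ to a constant.*

**Proof.** We pass to a subsequence for which Lemma 6 holds and $H_j\rightharpoonup H$ in $L^s$. Put $J_j:=\det\nabla\psi_j$. Choose $u_j\in C^1(\overline{Q_0})$ with $\nabla u_j-H_jF_j\to0$ in $L^1$. By Hölder's inequality $\nabla u_j-H_j\nabla\psi_j\to0$ in $L^1$, and so
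$$r_j:=\nabla u_j\operatorname{adj}\nabla\psi_j-H_jJ_j\to0\quad\text{in }L^1(Q_0).\tag{3.1}$$

Fix a point $x_0$ at which $\psi$ is a local homeomorphism. Choose a ball $D\Subset Q_0$ around $x_0$ such that $\psi$ is injective on $\overline D$, and a ball $B$ around $\psi(x_0)$ with $\overline B\subset\psi(D)$. Then $\deg(\psi,D,\cdot)=1$ on $B$. For large $j$, uniform convergence gives
$$\psi_j(\partial D)\cap\overline B=\emptyset,\qquad \deg(\psi_j,D,\cdot)=1\ \text{ on }B .$$
The sets $D_j:=D\cap\psi_j^{-1}(B)$ then contain a fixed ball $D'$ around $x_0$.

*Step 1: $\psi_j$ is injective on most of $D_j$.* Let $Z_j\subset D$ be the set where $\psi_j$ is not differentiable or $J_j<1/(2L)$. Then $|Z_j|\to0$, and hence $|\psi_j(Z_j)|\to0$.

All preimages in $D$ of a point of $B\setminus\psi_j(Z_j)$ have positive Jacobian. As the degree is one, almost every such point has exactly one preimage in $D$. Let $Y_j$ be a Borel set of these points with $|B\setminus Y_j|\to0$, and put $X_j:=D\cap\psi_j^{-1}(Y_j)$. Then $\psi_j:X_j\to Y_j$ is bijective and $J_j\ge1/(2L)$ on $X_j$. By (2.2),
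$$\int_{D_j\setminus X_j}J_j=|B|-|Y_j|\to0 .$$
The $J_j$ are uniformly bounded, and $J_j\ge1/(2L)$ outside $Z_j$. Therefore
$$|D_j\setminus X_j|\to0 .\tag{3.2}$$

*Step 2: transport to $B$.* Define $G_j$ on $Y_j$ by $G_j\circ\psi_j=H_j$ on $X_j$, and let $G_j:=0$ on $B\setminus Y_j$. Define also
$$w_j(y):=\sum_{x\in D,\ \psi_j(x)=y}u_j(x)\operatorname{sgn}J_j(x),\qquad y\in B .$$
By the area formula, $w_j\in L^1(B)$ and $(G_j)$ is bounded in $L^s(B)$.

For $\phi\in C_c^\infty(B,\mathbb R^n)$, the restriction of $\phi(\psi_j)$ to $D$ has compact support. So (2.1), (2.2) and (3.1) give
$$\int_Bw_j\operatorname{div}\phi=-\int_D\nabla u_j\operatorname{adj}\nabla\psi_j\ \phi(\psi_j)=-\int_{D_j}(H_jJ_j+r_j)\,\phi(\psi_j).$$
On the other hand, $\int_BG_j\phi=\int_{X_j}H_jJ_j\,\phi(\psi_j)$. Hence $w_j\in BV(B)$, and by (3.1), (3.2) and the bound in $L^s$,
$$|Dw_j-G_j\,dy|(B)\le\int_D|r_j|+c\int_{D_j\setminus X_j}|H_j|\to0 .$$

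*Step 3: rigidity in $B$.* Fix $1<t<s$. We apply Lemma 2 with levels $\lambda_j$ that tend to infinity sufficiently slowly. This gives Lipschitz maps $\tilde w_j$ with $\nabla\tilde w_j-G_j\to0$ in $L^t(B)$.

The hypotheses imply that $\operatorname{dist}(0,K_j)$ is bounded. Hence $\operatorname{dist}(G_j,K_j)$ is bounded in $L^s(B)$. It tends to zero in $L^1(B)$ by the area formula, and thus also in $L^t(B)$. Rigidity, applied to $\tilde w_j$, yields matrices $A_j$ with $G_j-A_j\to0$ in $L^t(B)$. They form a bounded sequence, and
$$\int_{D'}|H_j-A_j|\le2L\int_{Y_j}|G_j-A_j|+\int_{D_j\setminus X_j}|H_j-A_j|\to0 .$$
Since $H_j\rightharpoonup H$, it follows that $H$ is constant on $D'$ and that $H_j\to H$ in $L^1(D')$.

By Lemma 3 the admissible points $x_0$ form a connected open set of full measure. So $H$ is constant and $H_j\to H$ in measure. The bound in $L^s$ gives convergence in $L^1(Q_0)$. $\square$

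**Lemma 8 (Main Estimate).** *Let $1<s<p$. For every cube $Q$, every $F\in\mathcal F_L(Q)$ and every $H\in L^p(Q,\mathbb R^{m\times n})$,*
$$\min_{A\in K}\|H-A\|_{p,Q}\le c\Big(\|\operatorname{dist}(H,K)\|_{p,Q}+\operatorname{inc}_p(HF,Q)+\|F^\flat M_sH\|_{p,Q}\Big).$$

**Proof.** We first show that for each $\delta>0$ there is $c_\delta$ such that, for all $Q$, $F$ and $H$,
$$\begin{aligned}\|H-H_Q\|_{1,Q}\le{}&\delta\|H-H_Q\|_{s,Q}\\&+c_\delta\Big(\|\operatorname{dist}(H,K)\|_{1,Q}+\operatorname{inc}_1(HF,Q)+\|H\|_{s,Q}\operatorname{inc}_1(F,Q)\Big).\end{aligned}\tag{3.3}$$
By scaling we may take $Q=Q_0$. Suppose that (3.3) fails with $c_\delta=j$ for $H_j$ and $F_j$. Put
$$B_j:=(H_j)_Q,\quad t_j:=\|H_j-B_j\|_{s,Q}>0,\quad \tilde H_j:=\frac{H_j-B_j}{t_j},\quad K_j:=\frac{K-B_j}{t_j}.$$
The bracket in (3.3) is at most $t_j/j$. Moreover, $t_j\le2\|H_j\|_{s,Q}$ and $|B_j|\le\|H_j\|_{s,Q}$. Hence
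$$\operatorname{inc}_1(F_j,Q)\le\frac2j,\qquad\|\operatorname{dist}(\tilde H_j,K_j)\|_{1,Q}\le\frac1j,$$
$$\operatorname{inc}_1(\tilde H_jF_j,Q)\le\frac{\operatorname{inc}_1(H_jF_j,Q)+|B_j|\operatorname{inc}_1(F_j,Q)}{t_j}\le\frac1j .$$
The fields $\tilde H_j$ have mean zero and norm one in $L^s$. By Lemma 7 a subsequence tends to zero in $L^1$. This contradicts $\|\tilde H_j\|_{1,Q}>\delta$, and (3.3) is proved.

Now let $v\in W^{1,p}(Q)$, and apply (3.3) to all subcubes of $Q$. We obtain
$$H^\#\le2\delta M_s(H-H_Q)+c_\delta\Big(M\operatorname{dist}(H,K)+M(HF-\nabla v)+F^\flat M_sH\Big)\quad\text{in }Q .$$
We take $L^p$-norms and use Lemma 1. For small $\delta$ the first term is absorbed, and $\|H-H_Q\|_{p,Q}$ is bounded as claimed. It remains to note that
$$\operatorname{dist}(H_Q,K)\le\|H-H_Q\|_{p,Q}+\|\operatorname{dist}(H,K)\|_{p,Q}.\qquad\square$$

If $K$ is compact, then $M_sH\le c+M_s\operatorname{dist}(H,K)$. Together with (2.4), Lemma 8 becomes
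$$\min_{A\in K}\|H-A\|_{p,Q}\le c\Big(\|\operatorname{dist}(H,K)\|_{p,Q}+\operatorname{inc}_p(HF,Q)+\operatorname{inc}_p(F,Q)\Big).\tag{3.4}$$
This gives our first main result.

**Theorem 9 (Geometric Rigidity).** *Let $K$ be compact and rigid, for instance $K=SO(n)$. There is $c=c(\Omega,p,L,K)$ such that for all $F\in\mathcal F_L(\Omega)$ and all $P\in L^p(\Omega,\mathbb R^{m\times n})$,*
$$\min_{A\in K}\|PF^{-1}-A\|_{L^p(\Omega)}\le c\Big(\|\operatorname{dist}(PF^{-1},K)\|_{L^p(\Omega)}+\|\operatorname{Curl}P\|_{W^{-1,p}(\Omega)}+\|\operatorname{Curl}F\|_{W^{-1,p}(\Omega)}\Big).$$

**Proof.** Apply (3.4) on $Q_0$ to $\Phi_i^*F$ and $H=(PF^{-1})\circ\Phi_i$. By Lemma 4,
$$\operatorname{inc}_p(\Phi_i^*P,Q_0)\le c\operatorname{inc}_p(P,U_i)\le c\|\operatorname{Curl}P\|_{W^{-1,p}(\Omega)},$$
and likewise for $F$. So there are $A_i\in K$ for which $\|PF^{-1}-A_i\|_{L^p(U_i)}$ is bounded by the right-hand side. The same bound follows for $|A_i-A_k|$ whenever $U_i\cap U_k\neq\emptyset$. Since $\Omega$ is connected, we may take $A=A_1$. $\square$

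**Corollary 10 (Multiplicative Decomposition).**

*(a) The equivalence (0.2) holds whenever $\nabla y=EF$ with $y\in W^{1,p}(\Omega,\mathbb R^n)$ and $F\in\mathcal F_L(\Omega)$.*

*(b) Let $\nabla y_j=E_jF_j$ with $F_j\in\mathcal F_L(\Omega)$ and $\operatorname{dist}(E_j,SO(n))\to0$ in $L^p(\Omega)$. Let the measures $|\operatorname{Curl}F_j|$ be bounded and converge weakly to $\mu$. Then a subsequence of $(E_j)$ converges strongly in $L^p(\Omega)$ to a field $R\in BV(\Omega,SO(n))$, and $|DR|\le c\mu$.*

**Proof.** (a) One inequality is Theorem 9. For the other let $R\in SO(n)$. Then $\operatorname{dist}(E,SO(n))\le|E-R|$ and $\operatorname{Curl}F=\operatorname{Curl}\big(R^T(R-E)F\big)$.

(b) Along a subsequence $E_j\rightharpoonup R$ in $L^p$. We use (3.4) and (2.5) with an exponent between $1$ and $\min\{p,n/(n-1)\}$. For every $Q\Subset\Omega$ this gives
$$\limsup_{j\to\infty}\int_Q|E_j-R_Q|\le c\,\ell(Q)\mu(\overline Q).$$
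The same bound follows for $\int_Q|R-R_Q|$, so $|DR|\le c\mu$ by (2.3). Summing both bounds over finer and finer grids shows that $E_j\to R$ in $L^1_{\rm loc}(\Omega)$. Since $|E_j|^p$ is equi-integrable, the convergence holds in $L^p(\Omega)$. $\square$

For a constant sequence, (b) says that $\nabla y=RF$ with a rotation field $R$ implies $|DR|\le c|\operatorname{Curl}F|$. So the dislocation density bounds the lattice curvature, however rough the plastic distortion is. For $y(x)=x$ this is, up to the constant, the inequality of Neff and Münch [24].

**Corollary 11 (Nonlinear Korn Inequality).** *Let $u,v\in W^{1,p}(\Omega,\mathbb R^n)$ with $\det\nabla u\ge0$ and $\nabla v\in\mathcal F_L(\Omega)$. Then*
$$\min_{R\in SO(n)}\|\nabla u-R\nabla v\|_{L^p(\Omega)}\le c\,\big\|(\nabla u^T\nabla u)^{1/2}-(\nabla v^T\nabla v)^{1/2}\big\|_{L^p(\Omega)} .$$

**Proof.** By polar decomposition, $\operatorname{dist}(\nabla u,SO(n)\nabla v)$ is at most the modulus of the difference on the right. Apply Theorem 9 with $P=\nabla u$ and $F=\nabla v$. $\square$

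Ciarlet and Mardare [3] proved this for $v\in C^1(\overline\Omega)$, with a constant depending on $v$. Here $v$ need not be locally injective, and it enters the constant only through $L$.

### 3.2 Korn's First Inequality

Now let $K=\mathfrak{so}(n)$, so that $\operatorname{dist}(H,K)=|\operatorname{sym}H|$. We have to remove two terms from Lemma 8: the constant matrix $A$ and the term with $F^\flat$. The boundary condition takes care of the first.

**Lemma 12 (Boundary Estimate).** *There are $\varepsilon_1>0$ and $c$ with the following property. Let $F\in\mathcal F_L(Q)$ with $\operatorname{inc}_1(F,Q)\le\varepsilon_1$, and let $P$ be normal at the bottom of $Q$. Then for all $A\in\mathfrak{so}(n)$,*
$$|A|\le c\big(\|PF^{-1}-A\|_{1,Q}+\ell(Q)\|\operatorname{Curl}P\|_{1,Q}\big).$$

**Proof.** By scaling let $Q=Q_0$. If the claim is false, there are $F_j$, $P_j$ and skew-symmetric $A_j\to A$ with $|A|=1$ such that
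$$\operatorname{inc}_1(F_j,Q_0)+\|P_j-A_jF_j\|_{1,Q_0}+\|\operatorname{Curl}P_j\|_{1,Q_0}\to0 .$$
Let $\psi$ be given by Lemma 6. In the box $(0,1)^{n-1}\times(-1,1)$, the extensions of $P_j$ by zero converge as distributions to $1_{Q_0}A\nabla\psi$. This field is therefore curl-free. It is the gradient of a Lipschitz map that vanishes for $x_n\le0$. After subtracting from $\psi$ its value at a point of the bottom, we get $|A\psi(x)|\le c\,x_n$.

A nonzero skew-symmetric matrix has rank at least two. Composing $\psi$ with a rotation, we may thus assume that $\psi_1^2+\psi_2^2\le b^2x_n^2$ for some $b>0$. For $\tau>0$ put
$$\phi(y):=\frac{(y_1,y_2,0,\dots,0)}{(y_1^2+y_2^2+\tau^2)^{1/2}},\qquad V:=\operatorname{adj}\nabla\psi\ \phi(\psi).$$
Then $|\phi|\le1$ and $\operatorname{div}\phi\ge(y_1^2+y_2^2+\tau^2)^{-1/2}$. By (2.1),
$$|V|\le c,\qquad\operatorname{div}V\ge L^{-1}(b^2x_n^2+\tau^2)^{-1/2}.$$
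We test with cut-off functions that increase to $1_{Q_0}$ and whose gradients are bounded in $L^1$. This gives $\int_{Q_0}(b^2x_n^2+\tau^2)^{-1/2}\le c$ for all $\tau>0$, which is false for small $\tau$. $\square$

If $\operatorname{Curl}F$ is only bounded in $L^n$, it may concentrate near a bounded number of points. The next lemma deals with these points. It is essential that its constant $\eta$ does not depend on their number. Constants that may depend on this number are written $C$.

**Lemma 13 (Poincaré Estimate with Poles).** *Let $S\subset\overline{Q_0}$ be nonempty with at most $N$ points, $d:=\operatorname{dist}(\cdot,S)$ and $\eta:=n/(4p)$. Let $a$ be locally Lipschitz on $Q_0\setminus S$, and suppose that*
$$d\,|\nabla a|\le\eta|a|+h\quad\text{a.e.},\qquad 0\le h\in L^p(Q_0).$$
*Then for every cube $Q'\subset Q_0$,*
$$\|a\|_{L^p(Q_0)}\le C\big(\|h\|_{L^p(Q_0)}+\|a\|_{L^1(Q')}\big),\qquad C=C(n,p,N,\ell(Q')).$$

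**Proof.** Write $S=\{x_i\}$ and fix $x\in Q_0\setminus S$. Put
$$\rho:=d(x),\qquad \rho_i:=|x-x_i|,\qquad m(t):=\max\{t,\rho\}.$$
Call a ray from $x$ admissible if it makes an angle of at least $\vartheta$ with every $x_i-x$. The other rays fill a part of $Q_0$ of volume at most $cN\vartheta^{n-1}$. We fix $\vartheta\in(0,\pi/2)$, independently of $x$, such that the admissible rays cover at least half of $Q'$.

Let $z=x+t\omega$, $|\omega|=1$, lie on an admissible ray. Then $|z-x_i|\ge\max\{t,\rho_i\}\sin\vartheta$. Moreover, $|z-x_i|\ge\frac12\max\{t,\rho_i\}$ unless $\rho_i/2<t<2\rho_i$. Hence
$$\frac1{d(z)}\le\frac{C}{m(t)},\qquad\frac1{d(z)}\le\frac2{m(t)}+\frac Ct\sum_i1_{(\rho_i/2,\,2\rho_i)}(t).$$
The second inequality gives
$$\int_0^t\frac{d\tau}{d(x+\tau\omega)}\le2\log\frac{m(t)}\rho+C .$$
For almost every admissible $\omega$ and every $y=x+T\omega\in Q_0$, Gronwall's inequality now yields
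$$|a(x)|\le C\rho^{-2\eta}|a(y)|+C\int_0^T\Big(\frac{m(t)}\rho\Big)^{2\eta}\frac{h(x+t\omega)}{m(t)}\,dt .$$
We average over the admissible $y\in Q'$ and use polar coordinates:
$$|a(x)|\le C\rho^{-2\eta}\|a\|_{L^1(Q')}+C\int_{Q_0}\Big(\frac{m(|z-x|)}\rho\Big)^{2\eta}\frac{h(z)}{m(|z-x|)\,|z-x|^{n-1}}\,dz .$$

The region $|z-x|<\rho$ contributes at most $cMh(x)$ to the integral. For $k\ge0$, the region $2^k\rho\le|z-x|<2^{k+1}\rho$ contributes at most $c\,2^{2\eta k}$ times the mean of $h$ over $B(x,2^{k+1}\rho)$. If $x_i$ is a point of $S$ nearest to $x$, this ball contains $x_i+2^k(x-x_i)$. Thus
$$|a(x)|\le C\,d(x)^{-2\eta}\|a\|_{L^1(Q')}+C\sum_i\sum_{k\ge0}2^{2\eta k}Mh\big(x_i+2^k(x-x_i)\big).$$
As a function of $x$, the last maximal function has $L^p(\mathbb R^n)$-norm at most $c\,2^{-kn/p}\|h\|_{L^p(Q_0)}$. Since $2\eta<n/p$, the series converges and $\|d^{-2\eta}\|_{L^p(Q_0)}\le C$. $\square$

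We call $F\in\mathcal F_L(Q_0)$ *$(\varepsilon,N)$-compatible* if there is a set $S\subset\overline{Q_0}$ of at most $N$ points such that
$$\operatorname{inc}_1(F,Q)\le\varepsilon\qquad\text{for all cubes }Q\subset Q_0\text{ with }3Q\cap S=\emptyset .$$
The condition $3Q\cap S=\emptyset$ passes to subcubes. So the function $F^\flat$ formed in such a cube is at most $\varepsilon$.

For $H\in L^p(Q_0,\mathbb R^{n\times n})$ let $v$ realize $\operatorname{inc}_p(HF,Q_0)$, and put
$$g:=|\operatorname{sym}H|+|HF-\nabla v| .$$
Then Lemmas 8 and 1 give
$$\min_{A\in\mathfrak{so}(n)}\|H-A\|_{p,Q}\le c\|g\|_{p,Q}+c\,\varepsilon\|H\|_{p,Q}\qquad\text{if }Q\subset Q_0,\ 3Q\cap S=\emptyset .\tag{3.5}$$

**Lemma 14.** *There is $\varepsilon_2=\varepsilon_2(n,p,L)>0$ with the following property. If $F$ is $(\varepsilon,N)$-compatible with $\varepsilon\le\varepsilon_2$, then for all $H\in L^p(Q_0,\mathbb R^{n\times n})$ and all cubes $Q'\subset Q_0$,*
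$$\|H\|_{L^p(Q_0)}\le C\big(\|g\|_{L^p(Q_0)}+\|H\|_{L^p(Q')}\big),\qquad C=C(n,p,L,N,\ell(Q')).$$

**Proof.** Add the center of $Q'$ to $S$. Put $d:=\operatorname{dist}(\cdot,S)$ and $r:=d/(4\sqrt n)$. For $x\in Q_0\setminus S$ let $\zeta(x)$ be the point of $[r(x)/2,1-r(x)/2]^n$ nearest to $x$. Let $Q_x$ be the cube with center $\zeta(x)$ and side $r(x)$. Then $\zeta$ is Lipschitz, and
$$Q_0\cap B(x,r(x)/2)\subset Q_x\subset Q_0,\qquad 3Q_x\cap S=\emptyset,\qquad Q_x\subset Q'\ \text{ for }x\in\tfrac12Q' .$$
Since $r$ is comparable to $r(x)$ on $Q_x$, Fubini's theorem gives
$$\int_{Q_0}\|f\|_{p,Q_x}^p\,dx\simeq\int_{Q_0}|f|^p,\tag{3.6}$$
with constants that depend only on $n$.

Choose $\chi\in C_c^\infty((-\frac12,\frac12)^n)$ with integral one, and set
$$a(x):=r(x)^{-n}\int H(z)\,\chi\Big(\frac{z-\zeta(x)}{r(x)}\Big)dz .$$
This field is locally Lipschitz on $Q_0\setminus S$. For a.e. $x$ and every constant matrix $A$,
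$$|a(x)-A|+d(x)|\nabla a(x)|\le c\|H-A\|_{1,Q_x}.$$
Put $h(x):=\|g\|_{p,Q_x}$ and take $A$ from (3.5) for $Q_x$. We obtain
$$\|H-a(x)\|_{p,Q_x}+d(x)|\nabla a(x)|\le c\,h(x)+c\,\varepsilon\|H\|_{p,Q_x}.$$
For $\varepsilon_2$ small, depending only on $n$, $p$ and $L$, it follows that
$$\|H\|_{p,Q_x}\le2|a(x)|+c\,h(x),\qquad d\,|\nabla a|\le\frac n{4p}|a|+c\,h .$$
Now apply Lemma 13 with the cube $\frac12Q'$, and use (3.6) for $f=H$, $f=g$ and $f=1_{Q'}H$. $\square$

We can now prove the second main result.

**Theorem 15 (Korn's First Inequality).** *Let $q>1$ with $\frac1q\le\frac1p+\frac1n$. There is $\varepsilon_0=\varepsilon_0(\Omega,\Gamma,p,L)>0$ with the following property. Let $F\in\mathcal F_L(\Omega)$ satisfy one of the conditions*

*(i) $\|\operatorname{Curl}F\|_{L^n(\Omega)}\le\Lambda$ for some $\Lambda<\infty$;*

*(ii) for some $\rho>0$, $\operatorname{inc}_1(F,\Omega\cap B)\le\varepsilon_0$ for all balls $B$ with center in $\Omega$ and radius at most $\rho$.*

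*Then every $P\in L^p(\Omega,\mathbb R^{n\times n})$ that has $\operatorname{Curl}P\in L^q(\Omega)$ and is normal at $\Gamma$ satisfies*
$$\|P\|_{L^p(\Omega)}\le C\big(\|\operatorname{sym}(PF^{-1})\|_{L^p(\Omega)}+\|\operatorname{Curl}P\|_{L^q(\Omega)}\big).$$
*The constant depends only on $\Omega$, $\Gamma$, $p$, $q$, $L$ and on $\Lambda$ or $\rho$, respectively.*

**Proof.** Let $\varepsilon>0$ be a number to be fixed below in terms of $\Omega$, $\Gamma$, $p$ and $L$. We first show that each $F_i:=\Phi_i^*F$ is $(\varepsilon,N)$-compatible, with $N$ controlled by the stated quantities.

In case (ii) we have $\operatorname{inc}_1(F_i,Q)\le c\,\varepsilon_0$ whenever $\ell(Q)\le\rho/c$. We choose $\varepsilon_0=\varepsilon/c$ and let $S$ be a sufficiently fine grid.

In case (i), (2.5) gives $\operatorname{inc}_1(F_i,Q)\le c_1\|\operatorname{Curl}F_i\|_{L^n(Q)}$. Call $Q\subset Q_0$ *heavy* if the right-hand side exceeds $\varepsilon$. By absolute continuity of the integral, the sides of the heavy cubes have a positive lower bound.

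Select heavy cubes $Q_1,Q_2,\dots$ successively. Each is to be disjoint from its predecessors, and its side is to be less than twice the infimum over all cubes available at that step. The selection ends after $N\le c(\Lambda/\varepsilon)^n$ steps. Let $S$ be the set of their centers. Every heavy cube $Q$ meets some $Q_k$. For the first such $k$ we have $\ell(Q_k)<2\ell(Q)$, so the center of $Q_k$ lies in $3Q$. Thus $F_i$ is $(\varepsilon,N)$-compatible.

Put $H_i:=(PF^{-1})\circ\Phi_i$, and let $g_i$ be the corresponding function $g$. Write $\mathcal E$ for the bracket on the right-hand side of the assertion. By (2.5), $\|g_i\|_{L^p(Q_0)}\le c\,\mathcal E$.

Consider the chart $\Phi_1$. There are $N+1$ cubes of side $1/(3N+3)$ in $Q_0$ that stand on its bottom and have disjoint triples. One of them, say $Q$, satisfies $3Q\cap S=\emptyset$. If $\varepsilon\le\varepsilon_1$, then (3.5) and Lemma 12 give
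$$\|H_1\|_{p,Q}\le c\big(\|g_1\|_{p,Q}+\ell(Q)\|\operatorname{Curl}\Phi_1^*P\|_{1,Q}\big)+c\,\varepsilon\|H_1\|_{p,Q}.$$
Here $c$ does not depend on $N$. We fix $\varepsilon\le\min\{\varepsilon_1,\varepsilon_2\}$ so small that the last term can be absorbed. Then $\|H_1\|_{L^p(Q)}\le C\mathcal E$, and Lemma 14 gives
$$\|PF^{-1}\|_{L^p(U_1)}\le C\mathcal E .$$

If $U_i\cap U_k\ne\emptyset$, then $\Phi_k^{-1}(U_i\cap U_k)$ contains a fixed cube. So Lemma 14 carries this bound from $U_i$ to $U_k$. Since $\Omega$ is connected, every chart is reached in finitely many steps. $\square$

**Remark 16 (Special Cases).** For $P=\nabla u$, Theorem 15 and Poincaré's inequality give
$$\|u\|_{W^{1,p}(\Omega)}\le C\|\operatorname{sym}(\nabla u\,F^{-1})\|_{L^p(\Omega)}\qquad\text{if }u=0\text{ on }\Gamma .$$
Constants are gradients, so (ii) holds if $F$ is uniformly continuous or has vanishing mean oscillation. This contains the Korn inequalities of [23, 28]. Condition (ii) also holds for every $F=G_1\nabla\psi+G_2$ in $\mathcal F_L(\Omega)$ with $\psi$ Lipschitz and $G_1,G_2$ uniformly continuous. For $F=\nabla\psi$ the constant depends on $\psi$ only through $L$.

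For $p=q=2$, the theorem shows that under (i) or (ii) the quadratic form
$$\int_\Omega|\operatorname{sym}((\nabla u-P)F^{-1})|^2+|\operatorname{sym}(PF^{-1})|^2+|\operatorname{Curl}P|^2$$
is coercive on $H^1\times H(\operatorname{Curl})$ with boundary conditions on $\Gamma$. For $F=\mathrm{id}$ this is the coercivity needed in [25] for gradient plasticity with plastic spin.

## 4 Below the Critical Exponent: a Result of Lankeit et al.

The space $L^n$ in Theorem 15 cannot be replaced by weak $L^n$, nor by an Orlicz space of slower growth. Even the weaker inequality
$$\|\nabla u\|_{L^p(\Omega)}\le C\big(\|\operatorname{sym}(\nabla u\,F^{-1})\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big),\qquad u\in W_0^{1,p}(\Omega,\mathbb R^n),\tag{4.1}$$
may then fail. Our first example is a radial stretching, familiar from elliptic regularity theory [2]. The second is in the spirit of [29].

**Theorem 17 (Optimality).** *Let $n\ge3$ and $0\in\Omega$.*

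*(a) For each $p\ne n$ there are $L$ and $F\in\mathcal F_L(\Omega)$, smooth outside the origin and with $|\nabla F(x)|\le c/|x|$, such that (4.1) fails.*

*(b) Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Psi(t)=o(t^n)$ as $t\to\infty$. There is $F\in W^{1,1}(\Omega,SO(n))$ with $\int_\Omega\Psi(|\nabla F|)<\infty$ such that (4.1) fails for every $p$.*

**Proof.** Let $A:=e_1\otimes e_2-e_2\otimes e_1$.

(a) Put $\alpha:=1-n/p\neq0$ and
$$F(x):=\operatorname{diag}(1,\dots,1,\operatorname{sgn}\alpha)\Big(\mathrm{id}+(\alpha-1)\frac{x\otimes x}{|x|^2}\Big),\qquad u(x):=|x|^{\alpha-1}Ax .$$
Then $\det F=|\alpha|$. Since $n\ge3$, we have $\nabla u=|x|^{-n/p}AF$, so $\nabla u\,F^{-1}$ is skew-symmetric.

Let $B(0,2r)\Subset\Omega$. Choose cut-off functions $\chi_k$ that equal one for $2^{-k}r\le|x|\le r$, vanish outside $2^{-k-1}r<|x|<2r$, and satisfy $|\nabla\chi_k|\le c/|x|$. For $\chi_ku$ the right-hand side of (4.1) stays bounded, while the left-hand side grows like $k^{1/p}$.

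(b) Let $\sigma(t):=\operatorname{dist}(t,2\mathbb Z)$. On $Q_0$ put
$$w_k:=\tfrac1kA\big(\sigma(kx_1),\sigma(kx_2),0,\dots,0\big)^T,$$
$$R_k:=\operatorname{diag}\big(\sigma'(kx_1),\ \sigma'(kx_2),\ \sigma'(kx_1)\sigma'(kx_2),\ 1,\dots,1\big).$$
Then $R_k\in SO(n)$ and $\nabla w_k=AR_k$ a.e., and $w_k\to0$ uniformly.

The field $R_k$ is constant on cubes of side $1/k$, and $SO(n)$ is connected. So there are smooth rotation fields $F_k$ that equal $\mathrm{id}$ near $\partial Q_0$ and equal $R_k$ outside a set of measure $1/k$. Fix $0\ne\chi\in C_c^\infty(Q_0)$. For $u_k:=\chi w_k$ and $F_k$, the right-hand side of (4.1) on $Q_0$ tends to zero. The left-hand side tends to $\sqrt2\|\chi\|_{L^p}$.

Place rescaled copies of the $F_k$ in disjoint cubes in $\Omega$ with sides $\ell_k\le1$, and set $F:=\mathrm{id}$ elsewhere. The rescaled copies of the $u_k$ violate (4.1). With $b_k:=\|\nabla F_k\|_{L^\infty}$, the $k$-th cube contributes at most $\ell_k^n\big(b_k/\ell_k+\Psi(b_k/\ell_k)\big)$ to $\int_\Omega(|\nabla F|+\Psi(|\nabla F|))$. These numbers are summable if $\ell_k\to0$ fast enough. $\square$

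For $n=3$ and $p=2$, the field in (a) has $\operatorname{Curl}F\in L^2(\Omega)$. So a quadratic dislocation energy does not give Korn's inequality, whereas a cubic one does.

Definiteness survives below the critical exponent. Lankeit, Neff and Pauly [16] showed for $n=3$ that $\|\operatorname{sym}(\nabla u\,F^{-1})\|_{L^2}$ is a norm on fields vanishing on $\Gamma$. They assume $\operatorname{Curl}F\in L^r$ and $\operatorname{Curl}F^{-1}\in L^{r'}$ for some $1<r<\infty$. By the next theorem, the condition on $F^{-1}$ can be dropped if $r\ge2$. As in [16], we derive a first-order differential inequality, but here it comes from Lemma 8.

**Theorem 18 (Definiteness).** *Let $F\in\mathcal F_L(\Omega)$ with $\operatorname{Curl}F\in L^{p'}(\Omega)$. Let $P\in L^p(\Omega,\mathbb R^{n\times n})$ satisfy $\operatorname{Curl}P=0$, and suppose that $H:=PF^{-1}$ is skew-symmetric. Then $H\in W^{1,1}(\Omega)$ and*
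$$|\nabla H|\le c\,|H|\,|\operatorname{Curl}F|\quad\text{a.e.}\tag{4.2}$$
*If $P$ is also normal at $\Gamma$, then $P=0$.*

**Proof.** Choose $p'<r<\infty$ with $\frac1{p'}\le\frac1r+\frac1n$. Define $t$ by $\frac1t=\frac1p+\frac1r$, so that $1<t<p$, and fix $1<s<t$. On a cube $Q\subset\Omega$ we apply Lemma 8 with exponent $t$. Hölder's inequality, (2.4) and (2.5) give
$$\|H-H_Q\|_{1,Q}\le c\|F^\flat\|_{r,Q}\|M_sH\|_{p,Q}\le c\,\ell(Q)\|\operatorname{Curl}F\|_{p',Q}\|H\|_{p,Q}.$$
By Young's inequality, (2.3) applies with $\mu=c(|H|^p+|\operatorname{Curl}F|^{p'})\,dx$. Hence $H\in W^{1,1}(\Omega)$.

Almost every point is a point of $L^1$-differentiability of $H$ and a Lebesgue point of $|H|^p$ and $|\operatorname{Curl}F|^{p'}$. Dividing by $\ell(Q)$ and shrinking $Q$ to such a point gives (4.2).

Now let $P$ be normal at $\Gamma$. We pull back by $\Phi_1$ and keep the notation. For $x$ in the bottom of $Q_0$, let $Q_\ell$ be the cube of side $\ell$ whose bottom has center $x$, and let $H(x)$ be the trace. For $\mathcal H^{n-1}$-a.e. such $x$ we have, as $\ell\to0$,
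$$\|H-H(x)\|_{1,Q_\ell}\to0,\qquad\ell\,\|\operatorname{Curl}F\|_{1,Q_\ell}\to0,$$
see [8, Sections 2.4.3 and 5.3]. Thus $\operatorname{inc}_1(F,Q_\ell)\to0$, and Lemma 12 with $A=H(x)$ gives $H(x)=0$.

Back in $\Omega$, the functions $f_\tau:=\log(1+|H|/\tau)$ therefore have zero trace on an open part of $\Gamma$. By (4.2), $|\nabla f_\tau|\le c|\operatorname{Curl}F|$. Poincaré's inequality shows that they are bounded in $L^1(\Omega)$ as $\tau\to0$. This forces $H=0$. $\square$
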